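# Morphic Mix-Automatic Sequences Are Automatic

Claude

*Autonomous unpublished manuscript*

## Abstract

A zip-mix specification defines a stream by recursion equations built from prefixing and from interleaving operators $\mathsf{zip}_k$ of several arities. The streams so defined are the mix-automatic sequences of Grabmayer, Endrullis, Hendriks, Klop and Moss. Like the morphic sequences, they properly extend the automatic sequences. Allouche asked which sequences belong to both extensions.

We prove that only the automatic sequences do. No assumption is made on the morphism or on the specification. Unless the sequence is eventually periodic, its base is multiplicatively dependent on the growth rate of the morphism and can be read off a cycle of the observation graph. Cobham's theorem on independent bases is a special case.

We also make the characterization effective. It is decidable whether a productive zip-mix specification defines an eventually periodic sequence, and whether it defines an automatic, or equivalently a morphic, sequence.

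## 1 Introduction

A $k$-automatic sequence can be assembled in two ways. It can be built from consecutive blocks, by iterating a morphism that replaces every letter by $k$ letters and then applying a coding [2]. It can also be built from arithmetic subsequences, by recursion equations over the operator $\mathsf{zip}_k$, which interleaves $k$ streams. The second description is due to Grabmayer, Endrullis, Hendriks, Klop and Moss [12].

In either description one may let $k$ vary. If it varies with the letter, one obtains the *morphic* sequences. If it varies with the equation, one obtains the *mix-automatic* sequences of [12]. Endrullis, Grabmayer and Hendriks [9] showed that neither class contains the other, and they recorded Allouche's problem of characterizing the intersection. We solve this problem:
$$\text{morphic}\ \cap\ \text{mix-automatic}\ =\ \text{automatic}.$$

One cannot prove this by showing that the specification essentially uses a single arity. Consider the following specification with root $\mathsf X$, where $\mathsf{zeros}=0:\mathsf{zeros}$ and $\mathsf{ones}=1:\mathsf{ones}$:
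$$
\begin{aligned}
\mathsf X&=\mathsf{zip}_3(\mathsf U,\mathsf V,\mathsf X), &
\mathsf U&=\mathsf{zip}_2(\mathsf{zeros},\mathsf V'), &
\mathsf V'&=\mathsf{zip}_2(\mathsf U,\mathsf{ones}),\\
&&\mathsf V&=\mathsf{zip}_2(\mathsf U',\mathsf{zeros}), &
\mathsf U'&=\mathsf{zip}_2(\mathsf{ones},\mathsf V).
\end{aligned}\tag{1}
$$
It has both ternary and binary recursion. Yet it defines the 2-automatic period-doubling sequence, whose $n$-th entry is the parity of the exponent of 2 in $n+1$. If $\mathsf U$ and $\mathsf V$ are exchanged in the first equation, the resulting stream is not even morphic (Example 20).

Our first main result is the characterization above (Theorem 14). The second is an algorithm that tells such cases apart: it decides whether a zip-mix specification defines an automatic, or equivalently a morphic, stream (Theorem 19).

The method is as follows. We look at *forks*, which are places where two long equal factors of a stream continue differently. In the observation graph of a zip-mix specification, only polynomially many paths of a given length can lead to a fork. In a morphic stream, on the other hand, a fork is copied to many positions. These two facts are compatible only if the distances between the copies are highly divisible by the product of the arities along some cycle of the graph. That cycle lets us compare the stream with itself at two nearly equal scales, and the comparison forces the distances to grow exactly geometrically. This produces long automatic pieces of the stream. The cycles of unrelated scale, such as the ternary one in (1), then spread these pieces over all positions.

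## 2 Zip-Mix Specifications, Loops and Forks

Streams are functions $\mathbb N\to\Delta$, with $\Delta$ finite. We write $g(an+c)$ for the stream $n\mapsto g(an+c)$, and $g[u,v)$ for the word $g(u)\cdots g(v-1)$. *Aperiodic* means not eventually periodic. Reals $\lambda,\ell>1$ are *dependent* if $\log\lambda/\log\ell$ is rational, and *independent* otherwise. The exponent of a prime $p$ in $n$ is $\nu_p(n)$.

We use the following standard facts.

**(F1)** [2, 4] For $k\ge2$ and a stream $g$, these are equivalent:

- $g$ is $k$-automatic;
- the $k$-kernel $\{g(k^sn+r)\mid 0\le r<k^s\}$ is finite;
- $g$ is a coding of a fixed point of a $k$-uniform morphism;
- $g$ is first-order definable in $\langle\mathbb N,+,V_k\rangle$, where $V_k(n)$ is the largest power of $k$ dividing $n$.

Dependent bases give the same class. The class contains the eventually periodic streams, and it is closed under arithmetic subsequences, interleaving and finite changes.

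**(F2)** An *exponential polynomial* is a sequence that equals $\sum_{\theta\in\Theta}P_\theta(m)\theta^m$ for large $m$, with polynomials $P_\theta$ and a finite set $\Theta\subset\mathbb C\setminus\{0\}$ of *roots*. The set $\Theta$ is *nondegenerate* if no quotient of two distinct elements is a root of unity. This can be arranged by restricting $m$ to the multiples of a suitable integer. By the Skolem–Mahler–Lech theorem [10], if $\Theta$ is nondegenerate and the sequence has infinitely many zeros, then all $P_\theta$ vanish.

### 2.1 Paths and Loops

**Definition 1.** A *mix graph* consists of a finite set $Q$ of states with a root $q_0$ and, for every state $q$, a *base* $\beta(q)\ge2$, successors $\delta(q,d)$ for $0\le d<\beta(q)$, and a stream $f_q$, such that
$$f_q(\beta(q)n+d)=f_{\delta(q,d)}(n)\qquad(n\in\mathbb N).$$
All states are reachable from the root. The graph *defines* $f=f_{q_0}$.

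These are the finite mix-observation graphs of [12], except that states with equal streams may have different bases. Equivalently, they are mix-automata that ignore leading zeros. By [12, Section 6], the streams they define are exactly the mix-automatic ones, that is, those defined by productive zip-mix specifications. The translation into graphs is effective, a graph being given by $\beta$, $\delta$ and the heads $f_q(0)$.

**Definition 2.** Consider a path from $q$ to $q'$ that reads digits $d_0,\dots,d_{t-1}$ in states with bases $\beta_0,\dots,\beta_{t-1}$. Its *scale* is $a=\beta_0\cdots\beta_{t-1}$ and its *offset* is $c=d_0+\beta_0d_1+\beta_0\beta_1d_2+\cdots$. Thus $0\le c<a$ and $f_q(an+c)=f_{q'}(n)$. A *loop* is a nonempty closed path. It is *simple* if it repeats no state before returning to its start.

The residue classes $c\bmod a$ of the paths of length $t$ from the root partition $\mathbb N$. The *path of $u$* of length $t$ is the one whose class contains $u$.

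**Lemma 3.** *Let $k\ge2$. If every simple loop whose scale is independent of $k$ passes through a state with a $k$-automatic stream, then $f$ is $k$-automatic.*

The proof is a direct computation with kernels, given in the appendix.

### 2.2 Forks

**Definition 4.** An *$M$-fork* of a stream $g$ is a pair $(u,v)$ with $u,v\ge M$ and $u\equiv v\pmod M$ such that
$$g[u-M,u)=g[v-M,v)\qquad\text{and}\qquad g(u)\ne g(v).$$
A path from the root with scale $a$ and offset $c$ is *critical* if $f$ has an $a$-fork $(u,v)$ with $u\equiv c\pmod a$.

An $M$-fork is also a fork for every divisor of $M$. The next lemma is a variant of the classical Morse–Hedlund argument.

**Lemma 5.** *A stream is aperiodic if and only if it has an $M$-fork for every $M\ge1$.*

*Proof.* If $g$ has no $M$-fork, then the pair $(u\bmod M,\ g[u-M,u))$ determines the corresponding pair for $u+1$. So $g$ is eventually periodic. Conversely, an eventually periodic stream has no $M$-fork when $M$ is a large multiple of its period. ∎

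There are at least $2^t$ paths of length $t$, but few of them are critical.

**Lemma 6.** *There are at most $|Q|(t+1)^{|Q|}$ critical paths of length $t$.*

*Proof.* Suppose two paths from the root have the same scale $a$ and the same end state, and offsets $c<c'$. Then $f(an+c)=f(an+c')$. Put $i=c'-c$, so $1\le i<a$. If $u\equiv v\equiv c'\pmod a$ and $f(u)\ne f(v)$, then $f(u-i)\ne f(v-i)$. Hence the second path is not critical.

So there is at most one critical path for each scale and end state. The scale is determined by the number of steps taken from each state, which leaves at most $(t+1)^{|Q|}$ scales. ∎

## 3 Streams with a Loop

A stream $g$ *has the loop* $(\ell,d)$, where $\ell\ge2$ and $0\le d<\ell$, if $g(\ell n+d)=g(n)$. Iterating gives
$$g(\ell^jn+d_j)=g(n)\qquad\text{with }0\le d_j<\ell^j.\tag{2}$$
A loop of a mix graph at $q$ gives a loop of $f_q$. In this section we study what one loop implies when $g$ contains longer and longer prefixes of another stream $Z$.

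**Lemma 7.** *If for all large $N$ the word $Z[N,2N)$ has a period at most $N/4$, then $Z$ is eventually periodic.*

This is the usual gluing of local periods; see the appendix.

**Definition 8.** A *display of $Z$ in $g$ with ratio $\lambda>1$* consists of integers $B_m\ge0$ and reals $L_m>0$, for large $m$, such that $L_{m+1}/L_m\to\lambda$, the quotient $B_m/L_m$ has a finite positive limit, and
$$g(B_m+u)=Z(u)\qquad(0\le u<L_m).$$

The next lemma adapts the central idea of Krebs's proof of Cobham's theorem [16]: two nearly equal translations produce a short local period.

**Lemma 9.** *Let $g$ have the loop $(\ell,d)$, and let $(B_m,L_m)$ be a display of an aperiodic stream $Z$ in $g$. Let $T_m\in\mathbb N$ be such that $T_m/L_m$ converges, every power of $\ell$ divides $T_m$ for all large $m$, and*
$$g(B_m+T_m+u)=Z(u)\qquad(0\le u<L_m).$$
*Then there are $j,e\ge1$ such that $T_{m+e}=\ell^jT_m$ for infinitely many $m$.*

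*Proof.* Let $\lambda$ be the ratio and put $\varepsilon=1/(20\lambda)$. By Dirichlet's approximation theorem we can choose $j,e\ge1$ with $\lambda^e/\ell^j$ so close to 1 that, for large $m$,
$$|X_{m+e}/\ell^j-X_m|<\varepsilon L_m-1\qquad\text{for each of }X=B,L,T.$$
For large $m$ the number $\rho_m=T_{m+e}/\ell^j-T_m$ is an integer.

Let $\varepsilon L_m\le u\le L_m/2$ and $n=B_m+u$. Then $\ell^jn+d_j$ lies in $[B_{m+e},B_{m+e}+L_{m+e})$, and $0\le u+\rho_m<L_m$. Using (2) twice,
$$Z(u)=g(\ell^jn+d_j)=g(\ell^jn+d_j+T_{m+e})=g(n+T_m+\rho_m)=Z(u+\rho_m).$$

Suppose $\rho_m\ne0$ for all large $m$. For large $N$ choose $m$ with $4N\le L_m\le5\lambda N$. Then $[N,2N)\subseteq[\varepsilon L_m,L_m/2]$, so $Z[N,2N)$ has the period $|\rho_m|\le N/4$. This contradicts Lemma 7. ∎

A loop whose scale is independent of the ratio transfers properties of $Z$ to the whole of $g$.

**Lemma 10.** *Let $g$ have the loop $(\ell,d)$, and let $(B_m,L_m)$ be a display of $Z$ in $g$ whose ratio $\lambda$ is independent of $\ell$.*

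1. *If $Z$ is eventually periodic, then so is $g$.*
2. *Suppose that $\lambda=k$ is an integer, that $L_m/k^m$ has a finite positive limit, and that $B_m$ is an exponential polynomial. If $Z$ is $k$-automatic, then so is $g$.*

*Proof.* Let $\eta=\lim B_m/L_m$. The numbers $\ell^j\lambda^{-e}$ with $j,e\ge0$ are dense in $(0,\infty)$. Hence finitely many of the open sets
$$\{r\mid \eta+\tfrac14<\ell^j\lambda^{-e}r<\eta+\tfrac12\}$$
cover $[1,\lambda+1]$. Given a large $n$, choose $m$ with $L_m\le n<L_{m+1}$, and choose one of these sets containing $r=n/L_m$. Then
$$(\ell^jn+d_j-B_{m+e})/L_{m+e}=\ell^j\lambda^{-e}r-\eta+o(1).$$
After renaming $m+e$, we obtain a constant $J$ such that every large $n$ admits $j\le J$ and $m$ with
$$u:=\ell^jn+d_j-B_m\in[L_m/5,\ 3L_m/5].\tag{3}$$
Here $m\to\infty$ as $n\to\infty$, and $g(n)=Z(u)$ by (2).

(1) Let $\pi$ be an eventual period of $Z$. For large $n$ we get $g(n+\pi)=Z(u+\ell^j\pi)=Z(u)=g(n)$.

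(2) By part 1 we may assume that $Z$ is aperiodic. Shifting the index and shrinking $L_m$, we may assume $L_m=k^m$. Restricting $m$ to the multiples of an integer, which replaces $k$ by a power, we may assume that $1$, $k$ and the roots of $B_m$ form a nondegenerate set. We use $\eta$ and (3) for this modified display.

We claim that $B_m=\rho k^m+\kappa$ for large $m$, with constants $\rho,\kappa$. Choose $j,e\ge1$ with $k^e<\ell^j$ and with $k^e/\ell^j$ so close to 1 that $\ell^j/2+(\ell^j-k^e)\eta<k^e$. Put
$$s_m=\ell^jB_m+d_j-B_{m+e}.$$
Then $s_m/k^m\to(\ell^j-k^e)\eta>0$. By (2), for large $m$ the number $s=s_m$ satisfies
$$0\le s<k^{m+e}\quad\text{and}\quad Z(u)=Z(\ell^ju+s)\ \text{ for }0\le u\le k^m/2.\tag{4}$$

Call $m$ *rough* if the restriction of $Z$ to $[0,k^m/2]$ has no period at most $k^m/(20k)$. By Lemma 7, infinitely many $m$ are rough. Let $\mathcal D$ be the set of numbers $k^{m+e}+s$ with $m$ rough and $s$ satisfying (4). This set is definable in $\langle\mathbb N,+,V_k\rangle$, so its base-$k$ expansions form a regular language.

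If $s$ and $s+\ell^j\pi$ both satisfy (4), with $\pi>0$, then $\pi$ is a period of $Z$ on $[0,k^m/2]$. For rough $m$ this forces $\pi>k^m/(20k)$. Hence the language has boundedly many words of each length. Such a regular language is a finite union of sets $w_1w_2^*w_3$ [19]. On each of these sets, the value of a word is an affine function of $k^{\text{length}}$. So there are constants $\rho',\kappa'$ with $s_m=\rho'k^m+\kappa'$ for infinitely many $m$, and by (F2) for all large $m$.

Write $B_m=\sum P_\theta(m)\theta^m$ with all $P_\theta\ne0$. Since $B_m=O(k^m)$, every root satisfies $|\theta|\le k$, so $\theta^e\ne\ell^j$. The coefficient $\ell^jP_\theta(m)-\theta^eP_\theta(m+e)$ of $\theta^m$ in $s_m-d_j$ is therefore nonzero and has the same degree as $P_\theta$. This proves the claim. The constants $\rho,\kappa$ are rational, since the $B_m$ are integers.

Now (3) and $g(n)=Z(u)$ define $g$, apart from finitely many entries, in $\langle\mathbb N,+,V_k\rangle$. The formula is a disjunction over $j\le J$ with a quantifier for the power $k^m$. By (F1), $g$ is $k$-automatic. ∎

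## 4 Morphic Streams and Mix-Automaticity

Every morphic stream can be written as $f=\tau(x)$, where $\tau$ is a coding, $x=\lim\varphi^m(x_0)$ is the infinite fixed point of a non-erasing morphism $\varphi$ on an alphabet $\Sigma$, and every letter of $\Sigma$ occurs in $x$ [2, 5]. The *growth rate* of this presentation is the spectral radius $\lambda\ge1$ of the incidence matrix of $\varphi$.

Put $|w|_m=|\varphi^m(w)|$. For $m\ge|\Sigma|$ this is given exactly by an exponential polynomial whose roots are eigenvalues of the matrix. It is eventually periodic modulo every positive integer.

We may replace $\varphi$ by a power, which replaces $\lambda$ by a power. So we assume the following properties, all of which survive taking further powers.

- **(P1)** The set $\Theta$ consisting of 1 and the nonzero eigenvalues is nondegenerate.
- **(P2)** For each letter $b$, the words $\varphi^m(b)$ with $m\ge1$ all contain the same letters.
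- **(P3)** For each letter $b$ we have $|b|_m\sim C_b\,m^{i_b}\theta_b^m$, with $C_b>0$, $i_b\in\mathbb N$ and $\theta_b\ge1$; see [21, III.7].

Throughout this section $f$ is also defined by a mix graph.

### 4.1 Exponential Growth

Assume $\lambda>1$ and put $G_m=|x_0|_m$. Every letter occurs in some $\varphi^i(x_0)$, so $x_0$ has maximal growth and $G_{m+1}/G_m\to\lambda$. The limit $\mu(w)=\lim|w|_m/G_m$ exists for every word $w$. It is additive, and $\mu(\varphi(w))=\lambda\mu(w)$. Call a letter $b$ *heavy* if $\mu(b)>0$.

Draw an edge from each heavy letter to the heavy letters in its image. Every heavy letter has an outgoing edge. Fix $b$ in a terminal strongly connected component. By (P2), the image of every heavy letter reachable from $b$ contains $b$. The number of heavy letters in $\varphi^m(b)$ tends to infinity. After passing to a power we can therefore write
$$\varphi(b)=\alpha\,b\,\alpha',\qquad\text{where }\alpha'\text{ contains }b.$$
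Define
$$\alpha_m=\varphi^{m-1}(\alpha)\cdots\varphi(\alpha)\alpha,\qquad z_m=b\,\alpha'\varphi(\alpha')\cdots\varphi^{m-1}(\alpha'),\qquad z=\lim z_m.$$
Then $\varphi^m(b)=\alpha_mz_m$ and $\varphi^m(z)=\alpha_mz$. Put $Z=\tau(z)$ and $L_m=|z_m|$.

Fix a prefix $yb$ of $x$ with $y$ nonempty, and put $A_m=|y|_m+|\alpha_m|$. Then
$$f(A_m+u)=Z(u)\qquad(0\le u<L_m).\tag{5}$$
We have $L_m/G_m\to\mu(\alpha')/(\lambda-1)>0$ and $A_m/G_m\to\mu(y)+\mu(\alpha)/(\lambda-1)>0$. So (5) is a display of $Z$ in $f$ with ratio $\lambda$. The sequence $A_m$ is an exponential polynomial, and it is eventually periodic modulo every positive integer.

The display passes to the states of the graph. Consider a path from the root to $q$ with scale $a$ and offset $c$. Choose $E\ge1$ and $0\le r<a$ such that $A_{Em}+r\equiv c\pmod a$ for large $m$. Then
$$\Big(\frac{A_{Em}+r-c}{a},\ \frac{L_{Em}}{a}-1\Big)\quad\text{is a display of }Z(an+r)\text{ in }f_q\text{ with ratio }\lambda^E.\tag{6}$$

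Finally, if $wb$ is a prefix of $z$, then $\varphi^m(w)\alpha_mz_m$ is a prefix of $\alpha_mz$. Hence
$$Z(|w|_m+u)=Z(u)\qquad(0\le u<L_m).\tag{7}$$

**Proposition 11.** *Suppose $Z$ is aperiodic. Then $\lambda$ is dependent on the scale of a simple loop. Moreover, for every prefix $wb$ of $z$, the quotient $|w|_m/\lambda^m$ is constant for $m\ge|\Sigma|$.*

*Proof.* Let $w$ be nonempty and put $t_m=|w|_m$. Call a prime $p$ *good* if $\nu_p(t_m)\to\infty$, and *bad* otherwise. For each bad prime $p$ dividing a base of the graph, choose $e_p$ such that $\nu_p(t_m)\le e_p$ infinitely often. Put $D=\prod p^{e_p}$.

*Step 1: a loop with only good primes.* Fix $t$ so large that
$$|Q|(t+1)^{|Q|}\cdot D\cdot2^{-\lfloor t/|Q|\rfloor}<1.\tag{8}$$
Let $M$ be the least common multiple of the scales of the paths of length $t$ from the root. Choose $E$ such that $A_m$ and $t_m$ are constant modulo $M$ for large $m\in E\mathbb N$. Let $A$ be this residue of $A_m$.

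Call a residue $r$ modulo $M$ *forked* if for every $M'$ the stream $Z$ has an $M'$-fork $(u,v)$ with $u\equiv r\pmod M$. A forked residue exists: apply Lemma 5 to the factorials and use the pigeonhole principle.

By (7), every fork of $Z$ can be translated by $t_m$ for all large $m$. So the set of forked residues is closed under adding any residue that $t_m$ takes infinitely often. These residues generate a subgroup $H\mathbb Z/M\mathbb Z$, where $H\mid M$ and $\nu_p(H)\le e_p$ for the bad primes $p\mid M$. Thus some coset $R$ of this subgroup consists of forked residues.

By (5), the path of length $t$ of each element of $A+R$ is critical. A path of scale $a$ accounts for at most the fraction
$$\frac{\gcd(a,H)}{a}\le\frac{D}{a_{\rm bad}}$$
of $A+R$, where $a_{\rm bad}$ is the largest divisor of $a$ composed of bad primes. By Lemma 6 and (8), one of these paths has $a_{\rm bad}<2^{\lfloor t/|Q|\rfloor}$. This path has $|Q|$ consecutive steps whose bases contain only good primes. Those steps include a simple loop, say of scale $\ell$, starting at a state $q$.

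Let the part of the path before this loop have scale $a$ and offset $c$, and let $0\le r<a$ satisfy $A+r\equiv c\pmod a$. Then $r$ is the reduction of a forked residue. An $aM'$-fork of $Z$ in the class $r\bmod a$ gives an $M'$-fork of $Z(an+r)$. So $Z(an+r)$ is aperiodic.

*Step 2: comparing scales.* Replace $E$ by a multiple such that $L_{m+E}\ge L_m+t_m$ for large $m$. Put
$$T_m=t_m+t_{m+E}+\dots+t_{m+(a-1)E}.$$
Applying (7) successively to these summands gives
$$Z(u+T_m)=Z(u)\quad\text{and}\quad u+T_m<L_{m+aE}\qquad(0\le u<L_m).$$
For large $m\in E\mathbb N$ the $a$ summands are congruent modulo $a$, so $a\mid T_m$. By (5), the stream $Z(an+r)$ is displayed in $f_q$ by
$$\Big(\frac{A_{E(m+a)}+r-c}{a},\ \frac{L_{Em}}{a}-1\Big),$$
and each displayed prefix occurs again $T_{Em}/a$ positions later. All prime factors of $\ell$ are good, so Lemma 9 applies. It yields $j,e\ge1$ with $T_{m+eE}=\ell^jT_m$ for infinitely many $m$.

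Since $T_m/G_m$ has a positive limit, $\lambda^{eE}=\ell^j$. This is the first assertion. By (P1) and (F2), the relation holds for all $m\ge|\Sigma|$. Hence $t_m$ satisfies the linear recurrence with characteristic polynomial
$$(X^{eE}-\lambda^{eE})\,(1+X^E+\dots+X^{(a-1)E}).$$
Each root of this polynomial is either $\lambda$ times a root of unity, or a root of unity other than 1. By (P1), the only such root in $\Theta$ is $\lambda$, and it is a simple root. So $t_m$ is a constant times $\lambda^m$. ∎

**Lemma 12.** *Suppose $Z$ is aperiodic. Then $L_m/\lambda^m$ has a finite positive limit, some power $k=\lambda^h$ is an integer, and $Z$ is $k$-automatic.*

*Proof.* By Proposition 11, $G_m/\lambda^m$ has a finite positive limit, and hence so has $L_m/\lambda^m$. By the same proposition we can choose $h\ge|\Sigma|$ such that $k=\lambda^h$ is an integer.

Cut $z$ before each occurrence of $b$, obtaining $z=w_0w_1w_2\cdots$. Taking differences of prefixes in Proposition 11 shows that $|w_i|_m/\lambda^m$ is constant for $m\ge h$. This constant is a fixed multiple of $\mu(w_i)$.

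The word $w_i$ is a factor of $\varphi(z)$ and contains only one $b$, while the image of each heavy letter of $z$ contains $b$. So $w_i$ meets the images of at most three heavy letters, and $\mu(w_i)$ is bounded. Therefore $|w_i|\le|w_i|_h$ is bounded, and the $w_i$ form a finite set $\mathcal R$.

For $w\in\mathcal R$ define $\psi(w)$ by $\varphi^h(w)\alpha_h=\alpha_h\psi(w)$. This word begins with $b$, and $\varphi^h(z)=\alpha_hz$ gives $z=\psi(w_0)\psi(w_1)\cdots$. So $\psi$ is a morphism on $\mathcal R^*$ fixing the sequence $(w_i)$. The weight $\omega(w)=|w|_h=|\psi(w)|$ satisfies
$$\omega(\psi(w))=|w|_{2h}=k\,\omega(w).$$

We finish with Dekking's construction [7, 1]. Introduce letters $(w,i)$ for $0\le i<\omega(w)$, and put $\iota(w)=(w,0)\cdots(w,\omega(w)-1)$. Cut $\iota(\psi(w))$ into $\omega(w)$ blocks of length $k$, and let $\chi(w,i)$ be block number $i$. Then $\chi$ is $k$-uniform and $\chi\circ\iota=\iota\circ\psi$. So $\chi$ fixes $\iota(w_0)\iota(w_1)\cdots$. Coding $(w,i)$ by letter number $i$ of $\psi(w)$ gives $z$. ∎

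### 4.2 Polynomial Growth and the Characterization

**Proposition 13.** *If $\lambda=1$, then $f$ is eventually periodic.*

The idea is that an aperiodic $f$ would have forks at the values of a nonconstant polynomial, and these are too many for Lemma 6. The proof is in the appendix.

We can now prove the first main result.

**Theorem 14.** *Let $f$ be defined by a mix graph, and let $f$ be morphic with growth rate $\lambda$. If $f$ is aperiodic, then $\lambda>1$, some simple loop has a scale $k$ dependent on $\lambda$, and $f$ is $k$-automatic.*

*Proof.* By Proposition 13 we have $\lambda>1$. Let $q$ lie on a simple loop whose scale is independent of $\lambda$, and consider the display (6) in $f_q$.

- If $Z$ is eventually periodic, then so is $f_q$, by Lemma 10(1).
- If $Z$ is aperiodic, take $h$ from Lemma 12 and choose $E$ divisible by $h$. Then $f_q$ is $\lambda^h$-automatic, by Lemma 10(2).

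If some simple loop has a scale $k$ dependent on $\lambda$, then Lemma 3 now shows that $f$ is $k$-automatic.

Suppose there is no such loop. Then $Z$ is eventually periodic by Proposition 11. So every state on a simple loop has an eventually periodic stream. Every path of length $|Q|$ visits such a state, so $f$ is eventually periodic, a contradiction. ∎

**Corollary 15.** *For a stream $f$ the following are equivalent:*

1. *$f$ is automatic.*
2. *$f$ is morphic and mix-automatic.*
3. *$f$ is morphic and is defined by a productive zip-mix specification.*

Thus every proof that a morphic stream is not automatic also shows that it has no zip-mix specification. This applies, for instance, to the Fibonacci word. By [20], "morphic" may be replaced by "automatic in some abstract numeration system".

## 5 Automaticity of Zip-Mix Specifications Is Decidable

We start with periodicity.

**Proposition 16.** *Given a mix graph, one can decide whether its stream is eventually periodic, and if so compute a period and a preperiod.*

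The proof, in the appendix, computes bounds for both quantities. The test also applies to each subsequence $f(an+c)$ with $0\le c<a$. Indeed, for fixed $a$, the streams $f_q(an+c)$ form a mix graph, because
$$f_q\big(a(\beta(q)n+d)+c\big)=f_{\delta(q,d')}(an+c'),$$
where $ad+c=\beta(q)c'+d'$ with $0\le d'<\beta(q)$, and then $0\le c'<a$.

### 5.1 Automatic Streams with an Independent Loop

The period-doubling sequence is periodic on each class modulo $2^s$ other than $-1$, and $-1$ is the fixed point of its loop $n\mapsto3n+2$. We show that this behaviour is general. We use two theorems about independent integers $k,\ell\ge2$.

- *Cobham* [6]: a stream that is both $k$- and $\ell$-automatic is eventually periodic.
- *Furstenberg* [11, 3]: an infinite subset of $\mathbb R/\mathbb Z$ that is closed under multiplication by $k$ and by $\ell$ is dense.

**Proposition 17.** *Let $g$ be $k$-automatic with a loop $(\ell,d)$, where $\ell$ is independent of $k$. Then $g(k^sn+c)$ is eventually periodic whenever $(\ell-1)c+d\not\equiv0\pmod{k^s}$.*

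*Proof.* Put $h((\ell-1)n+d)=g(n)$, and give $h$ a fresh value $*$ elsewhere. Then $h$ is $k$-automatic and $h(\ell m)=h(m)$ for all $m$. Write $K_{s,r}$ for the stream $h(k^sn+r)$, where $0\le r<k^s$. It suffices to show that $K_{s,r}$ is eventually periodic for $r\ne0$.

Suppose not, and let
$$X=\{r/k^s\mid K_{s,r}\text{ is aperiodic}\}\subseteq\mathbb R/\mathbb Z.$$
The set $X$ is closed under multiplication by $k$, since $K_{s,r}$ is an arithmetic subsequence of $K_{s-1,\,r\bmod k^{s-1}}$ for $s\ge1$. Every element of $X$ is $k$ times an element of $X$, since $K_{s,r}$ is an interleaving of the streams $K_{s+1,\,r+ik^s}$. As $X$ has a nonzero element, its denominators are unbounded. So $X$ is infinite.

If $\ell r=ik^s+r'$ with $0\le r'<k^s$, then $0\le i<\ell$ and
$$K_{s,r}(n)=K_{s,r'}(\ell n+i).\tag{9}$$
So $X$ is also closed under multiplication by $\ell$, and hence is dense.

Form a partial deterministic automaton over $\{0,\dots,\ell-1\}$. Its states are the finitely many aperiodic members of the $k$-kernel of $h$. It has an edge labelled $i$ from $K$ to $K'$ when $K(\ell n+i)=K'(n)$. In (9), $i$ is the first base-$\ell$ digit of $r/k^s$. Iterating (9) shows that every initial segment of the expansion of an element of $X$ labels a path, when read backwards. By density, every word labels a path.

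It follows that some state can read every word. Otherwise each state fails on some word. Starting with the empty word, we could then repeatedly append a word on which one of the surviving runs fails, and obtain a word labelling no path.

A state that can read every word has a finite $\ell$-kernel. It is also $k$-automatic and aperiodic, which contradicts Cobham's theorem. ∎

### 5.2 The Decision Procedure

**Lemma 18.** *Suppose we are given $k\ge2$ and a mix graph with a loop at the root whose scale $\ell$ is independent of $k$. Then one can decide whether the stream $g$ defined by the graph is $k$-automatic.*

*Proof.* Let $d$ be the offset of the loop, and let $\gamma=-d/(\ell-1)$ be its fixed point. By Proposition 16 we find the states with eventually periodic streams, together with those streams. Call the other states aperiodic. We may assume that the root is aperiodic. A path to an aperiodic state visits only aperiodic states.

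*Centres.* Suppose $g$ is $k$-automatic and $q$ is aperiodic. For every $s$, the stream $f_q$ is aperiodic on some class $r\bmod k^s$. If a path from the root to $q$ has scale $a$ and offset $c$, then Proposition 17 gives
$$(\ell-1)(ar+c)+d\equiv0\pmod{k^s}.$$
For a second such path, with scale $a'$ and offset $c'$, eliminating $r$ gives
$$a'((\ell-1)c+d)\equiv a((\ell-1)c'+d)\pmod{k^s}.$$
As $s$ is arbitrary, the two sides are equal. So the *centre* $\gamma_q=(\gamma-c)/a\le0$ does not depend on the path.

This necessary condition can be tested. Compute each centre along one path, with centre $\gamma$ at the root. Then check $\gamma_q=\beta(q)\gamma_{\delta(q,i)}+i$ on all edges between aperiodic states. If a check fails, answer no.

*A criterion.* Otherwise let $N$ be a common multiple of $\ell-1$ and the denominators of the centres. Put $h(N(n-\gamma))=g(n)$, and $h=*$ elsewhere. Then $h$ is $k$-automatic if and only if $g$ is. Consider these conditions on a pair $i<s$:

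- (a) $h(k^im)=h(k^sm)$ for all $m$.
- (b) $g(k^sn+c)$ is eventually periodic for all $c<k^s$ with $(\ell-1)c+d\not\equiv0\pmod{k^s}$.

If $g$ is $k$-automatic, then (a) holds for some pair, by finiteness of the kernel. Also (b) holds for every $s$, by Proposition 17.

Conversely, suppose both hold. By (b), $h$ is eventually periodic on each nonzero class modulo $k^s$. Consider a kernel element $h(k^jn+r)$ with $j\ge s$. If $k^s\nmid r$, it belongs to the kernel of one of these finitely many eventually periodic streams. If $k^s\mid r$, then (a) identifies it with a kernel element with smaller $j$. So the kernel of $h$ is finite.

Condition (b) is decidable by Proposition 16. It remains to decide whether a pair satisfying (a) exists, and to find one if so.

*Reduction to Presburger arithmetic.* For an aperiodic state $q$, let $\mathrm{Sc}(q)$ be the set of scales of paths from the root to $q$. For $\sigma\in\Delta$, let $Y(q,\sigma)$ consist of the numbers $N(n-\gamma_q)$ such that $f_q(n)=\sigma$ and either $n=0$ or the state $\delta(q,n\bmod\beta(q))$ is not aperiodic. This is an eventually periodic subset of $\mathbb N$, and we can compute it.

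Along a path of scale $a$ and offset $c$ to $q$ we have $N(an+c-\gamma)=a\cdot N(n-\gamma_q)$. Follow the path of an index until the remaining quotient is 0 or the next state is not aperiodic. This shows that
$$\{m\mid h(m)=\sigma\}=\bigcup_q\ \mathrm{Sc}(q)\cdot Y(q,\sigma).\tag{10}$$

Let $S$ be the set of primes dividing $k$ or a base. For $v\in\mathbb N^S$ write $\mathbf p^v=\prod_{p\in S}p^{v_p}$. By Parikh's theorem [18], the letter-count vectors of a regular language form an effectively Presburger-definable set. Hence so does $\{v\mid\mathbf p^v\in\mathrm{Sc}(q)\}$.

Choose $M\ge1$ such that all the sets $Y(q,\sigma)$ have period $M$ from $M$ onwards. Identify two positive integers if they are equal, or if both are at least $M$ and they are congruent modulo $M$. This equivalence has finitely many classes, respects multiplication, and determines membership in each $Y(q,\sigma)$.

For $u$ coprime to the primes of $S$, (10) says that $h(u\mathbf p^v)=\sigma$ if and only if there are $q$ and $w\le v$ with
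$$\mathbf p^w\in\mathrm{Sc}(q)\qquad\text{and}\qquad u\mathbf p^{v-w}\in Y(q,\sigma).$$
The class of $p^j$ is eventually periodic in $j$, so this is a Presburger condition on $v$. It depends only on the class of $u$, and all relevant classes are represented by some $u\le M+M\prod_{p\in S}p$.

Write $k=\mathbf p^{\kappa}$. The existence of a pair satisfying (a) is the Presburger sentence
$$\exists i<s\ \ \forall v\ \ \bigwedge_u\ h(u\mathbf p^{v+i\kappa})=h(u\mathbf p^{v+s\kappa}).$$
So it is decidable, and a witness can be found by search. ∎

This gives the second main result.

**Theorem 19.** *Given a productive zip-mix specification, it is decidable whether its stream is eventually periodic, whether it is automatic, and whether it is morphic. If it is automatic, a base can be computed.*

*Proof.* Construct a mix graph for the stream $f$ and apply Proposition 16. Suppose $f$ is aperiodic. By Theorem 14, $f$ is morphic if and only if it is automatic, and this holds if and only if it is $k$-automatic for the scale $k$ of some simple loop. There are finitely many such $k$.

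For each of them, by Lemma 3 and (F1), $f$ is $k$-automatic if and only if $f_q$ is $k$-automatic for every state $q$ on a simple loop of scale independent of $k$. Lemma 18 decides this. ∎

**Example 20.** Change the first equation of (1) to $\mathsf X=\mathsf{zip}_3(\mathsf V,\mathsf U,\mathsf X)$. The stream $\mathsf U(n)=\nu_2(3n+1)\bmod2$ is aperiodic and 2-automatic. By Cobham's theorem, if $\mathsf X$ is automatic then it is 2-automatic.

The loop $(3,2)$ at the root has fixed point $-1$. The edge to $\mathsf U$ has scale 3 and offset 1, so the centre of $\mathsf U$ would be $-2/3$. But $\mathsf U$ has the loop $(4,1)$, which requires the centre $-1/3$. So $\mathsf X$ is not automatic, and by Theorem 14 it is not morphic.

By (F1) and the decidability of $\langle\mathbb N,+,V_k\rangle$, every automatic stream has a decidable first-order theory with addition. It would be interesting to know whether this also characterizes automaticity among the mix-automatic streams.

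**Question 21.** Is the first-order theory of $\langle\mathbb N,+,f\rangle$ undecidable for every mix-automatic $f$ that is not automatic?

**Related work.** The closest earlier results are the two non-inclusions in [9] and Durand's theorem [8] that a stream which is morphic with two independent growth rates is eventually periodic. For a graph with a single base, Theorem 14 gives the case of Durand's theorem in which one presentation is uniform. In particular it gives Cobham's theorem; neither theorem is used in Sections 2–4. For a general mix graph, Durand's theorem does not apply, because the graph need not supply a second morphic presentation.

Lemmas 7 and 9 follow ideas of Krebs [16]. The density argument in Lemma 10 resembles the bounded-gaps step in proofs of Cobham's theorem [2, 8]. Lemma 12 uses Durand's return words and Dekking's construction [7, 1]. Krawczyk and Müllner [15] characterize automaticity of uniformly recurrent morphic streams by a related condition on lengths of return words. Proposition 16 extends Honkala's periodicity test for automatic sequences [13]. The structure in Proposition 17 resembles that of multiplicative automatic sequences [14], although we assume only a single loop.

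## A Appendix

**Proof of Lemma 3.** We may assume that $k$ is not a perfect power, so that the integers dependent on $k$ are its powers. Call $q$ *settled* if $f_q$ is $k$-automatic.

Consider a path from the root whose states, except possibly the last, are unsettled. Removing simple loops from it shows that its scale has the form $k^ia$, with $a$ in a fixed finite set. Let $A$ be a common multiple of the elements of that set.

Fix $m$ and $0\le c<Ak^m$. Follow the path of $c$ until a settled state is reached, or until the next scale would not divide $Ak^m$. If we stop in $q$ with scale $k^ia$, then
$$f(Ak^mn+c)=f_q(a'n+c'),\qquad a'=\frac{Ak^m}{k^ia},\quad0\le c'<a'.$$
There are three cases.

- If $i>m$, then $a'\le A$.
- If $q$ is unsettled, the next scale has the form $k^{i'}a''$ with $a''\mid A$ and $i'>m$. So $a'\le A\beta(q)$.
- If $q$ is settled and $i\le m$, then $a'=(A/a)k^{m-i}$. So the stream is an arithmetic subsequence, with step $A/a$ and offset below $A/a$, of a member of the finite $k$-kernel of $f_q$.

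Thus the streams $f(Ak^mn+c)$ form a finite set. Every member of the $k$-kernel of $f$ is an interleaving of $A$ of them. ∎

**Proof of Lemma 7.** Let $p$ and $p'$ be the least periods of $Z[N,2N)$ and $Z[N+1,2N+2)$. For large $N$, the overlap of these words has length $N-1\ge p+p'$. By the theorem of Fine and Wilf [2], it has period $\gcd(p,p')$. The overlap contains a full period of each word, so both words have period $\gcd(p,p')$. Hence $p=p'$. The least period is therefore eventually a constant $\pi$, and $Z(N)=Z(N+\pi)$ for large $N$. ∎

**Proof of Proposition 13.** The nonzero eigenvalues are algebraic integers whose conjugates all have modulus at most 1. So they are roots of unity, and (P1) gives $\Theta=\{1\}$. Thus every $|w|_m$ is a polynomial in $m$ for large $m$. Suppose $f$ is aperiodic.

*Long periodic factors* (compare [17]). Call a letter $b$ *growing* if $|b|_m$ is unbounded. Choose $b$ in a terminal component of the graph that joins each growing letter to the growing letters in its image. By (P2), $\varphi(b)$ contains $b$. If it contained two growing letters, then $\varphi^2(b)$ would contain $b$ twice, contrary to $\lambda=1$.

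So $\varphi(b)=\alpha b\alpha'$, where $\alpha\alpha'$ is nonempty and has no growing letter. The sequences of words $\varphi^m(\alpha)$ and $\varphi^m(\alpha')$ take finitely many values, so they are eventually periodic in $m$. Hence $f$ has arbitrarily long factors with some fixed period $\pi$.

Put $\xi(n)=1$ if $f(n)\ne f(n+\pi)$, and $\xi(n)=0$ otherwise. Then $\xi$ has infinitely many ones and arbitrarily long runs of zeros. It is a coding of the sequence $x'$ of overlapping factors of length $\pi+1$ of $x$. This sequence is the fixed point of the block morphism $\varphi'$, which sends $b_0\cdots b_\pi$ to the first $|\varphi(b_0)|$ such factors of $\varphi(b_0\cdots b_\pi)$. Its iterates have lengths $|b_0|_m$, which are again eventually polynomial. Passing to a power, we assume (P2) for $\varphi'$. From now on $|w|_m$ refers to $\varphi'$.

*A polynomial family of runs.* Call a letter $c$ *marked* if the coding of $\varphi'(c)$ contains a 1. For marked $c$ and $m\ge1$, let $F_m(c)$ be the number of zeros before the first 1 in the coding of $\varphi'^m(c)$. Let $F'_m(c)$ be the number after the last 1.

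If $yc'$ is the prefix of $\varphi'(c)$ ending at its first marked letter, then
$$F_{m+1}(c)=|y|_m+F_m(c').$$
The orbit of the map $c\mapsto c'$ is eventually periodic. So $F_m(c)$ is eventually polynomial on each residue class of a suitable modulus. The same holds for $F'_m(c)$.

Given two consecutive ones of $\xi$, descend the derivation tree to the last letter whose iterated image contains both. Apart from runs of bounded length, the run between them has length
$$F'_m(c)+|y|_m+F_m(c')$$
for some $m\ge1$. Here $cyc'$ is a factor of the image of a letter, $c$ and $c'$ are marked, and $y$ has no marked letter. There are finitely many such factors, so for one of them this length is unbounded in $m$.

Fix a prefix $y'cyc'$ of $x'$. The corresponding run at level $m$ ends just before the 1 at position $|y'cy|_m+F_m(c')$. Restrict $m$ to a suitable arithmetic progression. We obtain a nonconstant polynomial $P$ with integer coefficients such that $\xi(P(i))=1$ for all $i\ge0$, and the run of zeros before $P(i)$ has length tending to infinity.

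*Too many critical paths.* Put $u_i=P(i)+\pi$. If $\pi\mid M$, then $(u_i,u_i-M)$ is an $M$-fork of $f$ for all large $i$. Since $u_{i+M}\equiv u_i\pmod M$, every path of every $u_i$ is critical.

Distinct numbers below $2^t$ have distinct paths of length $t$. The $u_i$ take at least a positive constant times $2^{t/\deg P}$ values below $2^t$. This contradicts Lemma 6. ∎

**Proof of Proposition 16.** Suppose $f$ is eventually periodic. Let $F_q$ be the purely periodic stream that eventually agrees with $f_q$, and let $\pi_q$ be its least period. The streams $F_q$ satisfy the equations of the graph. Hence
$$\pi_{\delta(q,d)}\ \Big|\ \frac{\pi_q}{\gcd(\pi_q,\beta(q))}\qquad\text{and}\qquad\pi_q\ \Big|\ \beta(q)\operatorname*{lcm}_d\pi_{\delta(q,d)}.\tag{11}$$
Let $B$ be the least common multiple of the bases.

*Terminal states.* Call a state *terminal* if it lies in a terminal strongly connected component. By (11), all states of such a component have the same period, and this period is coprime to their bases.

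From a terminal state $q$ there are at least $2^t$ paths of length $t$, but at most $|Q|(t+1)^{|Q|}$ pairs of a scale and an end state. So we can find two paths with the same scale $a$, the same end state, and offsets $c\ne c'$. Then $F_q(an+c)=F_q(an+c')$. As $a$ is coprime to $\pi_q$, we get $\pi_q\mid c-c'$. Thus we can compute a common multiple $P\ge1$ of the periods of the terminal states.

*The other states.* Fix a prime $p$ and put $v(q)=\nu_p(\pi_q)$. We claim that if $v(q)>0$, then $q$ reaches a state $q'$ with $v(q')=v(q)$ that is terminal or has $p\mid\beta(q')$.

Write $\pi_q=p^{v(q)}\pi'$, and choose $r$ with $F_q(r)\ne F_q(r+\pi_q/p)$. From every state a terminal state is reachable within $|Q|$ steps. So the integers whose path from $q$ reaches a terminal state have density 1, and one of them is congruent to $r$ modulo $\pi'$. Follow its path to the first state $q'$ that is terminal or has a base divisible by $p$.

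This initial path has a scale $a$ coprime to $p$. By the Chinese remainder theorem, its class contains some $u\equiv r\pmod{\pi_q}$. The class also contains $u'=u+sa\pi_q/p$, where $sa\equiv1\pmod p$, and $u'\equiv r+\pi_q/p\pmod{\pi_q}$. So $\pi_q/p$ is not a period of $F_{q'}$. Since $\pi_{q'}\mid\pi_q$, the claim follows.

If $p\mid\beta(q')$, then by (11) some successor $q''$ of $q'$ satisfies
$$v(q)-\nu_p(B)\le v(q'')<v(q).$$
Such a descent can occur at most $|Q|$ times before we reach a terminal state or the value 0. Hence $\pi_{q_0}\mid PB^{|Q|}$.

*The preperiod.* Suppose $f(u)\ne F_{q_0}(u)$ for some $u\ge B^{|Q|}$. The first $|Q|$ steps of the path of $u$ repeat a state $q$, and all remaining quotients along these steps are positive. So $f_q$ and $F_q$ differ at some $n\ge1$, and both have a common loop $(\ell,d)$. Iterating $n\mapsto\ell n+d$ gives infinitely many differences, a contradiction.

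*The algorithm.* Compute $P$ from the graph as above. Only finitely many streams have period $PB^{|Q|}$ from position $B^{|Q|}$ onwards, and $f$ is eventually periodic if and only if it is one of them.

To test such a candidate $g$, start with the pair $(q_0,g)$. Repeatedly pass from a pair $(q,g')$ to the pairs $(\delta(q,d),\,g'(\beta(q)n+d))$. All streams that arise satisfy the same bounds on period and preperiod, so only finitely many pairs arise. We have $f=g$ if and only if $f_q(0)=g'(0)$ for each of these pairs. ∎
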